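\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{\bf Fast diffusion without a spectral gap.\\
A short proof of the slow asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $u_t={\rm div}\,(u^{m-1}\nabla u)$ in $\RR^d$, $d\ge3$, at the exponent $m=(d-4)/(d-2)$. Bonforte, Grillo and V\'azquez proved that, for suitable perturbations of a Barenblatt solution, the relative entropy decays like $s^{-1/2}$ in the rescaled time $s$. We give an elementary proof of their theorem in about two pages.

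The proof applies a weighted Nash inequality to the relative pressure instead of the linearized unknown. This gives the inequality between entropy and entropy production at every time, with no remainder term. The Nash inequality itself follows from an integration along rays and the Poincar\'e inequality on the sphere. The original assumption that the perturbation has a radial integrable majorant is weakened to integrability.
\end{abstract}

\section{Introduction}

This paper is concerned with the behaviour near extinction of positive solutions of the fast diffusion equation
\begin{equation}\label{fde}
\partial_tu=\nabla\cdot(u^{m-1}\nabla u),\qquad m=m_*:=\frac{d-4}{d-2},
\end{equation}
in $\RR^d$, $d\ge3$. In self-similar variables $(s,y)$, recalled in Section \ref{s.prel}, extinction corresponds to $s\to\infty$. The question is how fast the rescaled solution $v(s,y)$ approaches one of the Barenblatt profiles
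\[
V_D(y)=(D+|y|^2)^{-(d-2)/2},\qquad D>0.
\]
For the other exponents $m<1$ the corresponding convergence is exponential, because the linearized operator has a spectral gap \cite{BBDGV,BDGV}. The gap closes at $m_*$. Bonforte, Grillo and V\'azquez \cite[Theorem 3.1]{BGV} proved that in this case the entropy $\cF$ relative to the limit profile $V$ is $O(s^{-1/2})$. Our purpose is to give a short proof of that theorem.

The plan of \cite{BGV}, which we keep, is to bound $\cF^3$ by the entropy production $\cI$ and to integrate in time, as in Nash's argument \cite{Nash}. There, a Nash inequality is derived from the Li--Yau heat kernel bounds \cite{LY} on a cigar-shaped manifold, and is applied to the linearized unknown $g=(v-V)V^{m-2}$. The Dirichlet form of $g$ is controlled by $\cI$ only up to a quartic remainder. Absorbing this remainder takes a differential inequality for $\cI$, the B\'enilan--Crandall estimate, a reduction to radial perturbations of one sign, a parabolic Harnack inequality and a selection of good time intervals. Two observations make these steps, and the heat kernel bounds, unnecessary.

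(i) The Nash inequality can be applied to the relative pressure
\[
\Omega=\frac{v^{m-1}-V^{m-1}}{m-1}.
\]
The quantities $\|v-V\|_1$, $\cF$ and $\cI$ are comparable, integrand by integrand, to the three terms of the Nash inequality for $\Omega$. The difference from $g$ is visible on another stationary state $v=V_D$: there $\cI=0$ and $\Omega$ is constant, while $g$ is not.

(ii) The part of the Nash inequality that matters for large times is one-dimensional, and can be proved directly by averaging over spheres.

\medskip
Section \ref{s.prel} describes the setting and Section \ref{s.stat} states the results. The proof of the theorem occupies Sections \ref{s.nash}--\ref{s.proof} and uses no result of \cite{BGV}. Section \ref{s.compl} is not needed for it. There we deduce convergence in $L^q$, in $C^j$ and in relative error, and show that the entropy rate is optimal.

Let us comment on related work. The theorem is restated in \cite[Theorem 6]{BDGV}, with the radial assumption and an outline of the original argument; we know of no other proof. The function $\Omega$ appears in \cite{BGV} in the computation of the derivative of $\cI$. Up to a constant factor, it is also the unknown for which Fila, King and Winkler \cite{FKW} construct barriers. They obtain the uniform rates $s^{-\gamma/2}$, $0<\gamma<1$, for certain non-integrable perturbations, and show that convergence from below is never faster than $s^{-1/2}$. The sharp uniform rate is studied further by Fila and Winkler \cite{FW}, and we do not claim the exponent in Corollary \ref{cor} as new. A direct use of a linear inequality, in that case Poincar\'e's, also underlies the short proof by Huang and Tong \cite{HT} of exponential convergence for weighted ultrafast diffusion. A Nash inequality on a flat cylinder is proved by Fourier analysis in \cite[Lemma 3.1]{GS}. Finally, the family of entropies in Lemma \ref{l.diss} is known, see \cite{ACM} and its references, and the logarithmic cutoff used there is the classical one for parabolic manifolds.

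\subsection*{List of notations}

\noindent $V=V_{D_*}$: the limit profile. Since $1-m=2/(d-2)$, we have $V^{m-1}=D_*+|y|^2$.

\noindent $\mu$: the measure $\rd\mu=V^{2-m}\dy=(D_*+|y|^2)^{-d/2}\dy$.

\noindent $\|\cdot\|_q$, $\|\cdot\|_{q,\mu}$: the norms of $L^q(\RR^d,{\rm d}y)$ and $L^q(\RR^d,{\rm d}\mu)$.

\noindent $\Sp$: the unit sphere of $\RR^d$, with surface measure ${\rm d}\xi$ and area $|\Sp|$.

\noindent $C$: a positive constant depending only on $d$ and on the numbers $D_0,D_1$ in (H1) below. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$. Constants $K$ and $k$ may also depend on $v_0$ and on the other parameters of a statement, but never on $s$ or $y$.

\noindent Integrals without a domain are taken over $\RR^d$.

\section{Preliminaries: rescaling, pressure and entropy}\label{s.prel}

\subsection{The rescaled problem}

Let $T$ be the extinction time of $u$, let $\beta=(d-2)/4$, and put
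\begin{equation}\label{resc}
v(s,y)=(T-t)^{-d\beta}u(t,x),\qquad y=\frac x2\,(T-t)^{\beta},\qquad s=\frac14\log\frac T{T-t}.
\end{equation}
Then \eqref{fde} becomes
\begin{equation}\label{fp}
\partial_sv=\nabla\cdot(v^{m-1}\nabla v)+(d-2)\nabla\cdot(yv),\qquad s>0,\quad y\in\RR^d,
\end{equation}
and each $V_D$ is a stationary solution. We make two assumptions on the initial datum.

\medskip
\noindent(H1) $V_{D_0}\le v_0\le V_{D_1}$ for some $D_0>D_1>0$.

\smallskip
\noindent(H2) $M:=\|v_0-V_{D_*}\|_1<\infty$ for some $D_*\in[D_1,D_0]$.

\medskip
\noindent In \cite{BGV} it is also required that $|v_0-V_{D_*}|$ lie below a radial integrable function. This excludes, for example, the datum equal to $V_{D_1}$ within unit distance of a line and to $V_{D_*}$ elsewhere, when $D_*>D_1$.

The solution is the usual one; see \cite{HP,Vaz} and \cite[Section 2 and Appendix B]{BBDGV}. From the basic theory we use only that it is smooth for $s>0$, that $v(s)\to v_0$ in $L^1_{\rm loc}$ as $s\to0$, and that by comparison
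\begin{equation}\label{trap}
V_{D_0}\le v(s)\le V_{D_1}\qquad\mbox{for all }s\ge0.
\end{equation}

\subsection{Relative pressure, entropy and Fisher information}

For $z>0$ set
\[
P(z,y)=\frac{z^{m-1}-V(y)^{m-1}}{m-1},\qquad\mbox{so that}\qquad\Omega(s,y)=P(v(s,y),y).
\]
Equation \eqref{fp} then reads
\begin{equation}\label{fp2}
\partial_sv=\nabla\cdot(v\nabla\Omega).
\end{equation}
The relative entropy and the relative Fisher information are
\begin{equation}\label{FI}
\cF(s)=\int\Big(\int_{V(y)}^{v(s,y)}P(z,y)\rd z\Big)\dy,\qquad
\cI(s)=\int|\nabla\Omega|^2\,v\dy .
\end{equation}
Computing the inner integral in terms of $w=v/V$ gives the expression used in \cite{BGV},
\[
\cF=\frac1{1-m}\int\Big[w-1-\frac{w^m-1}m\Big]V^m\dy,
\]
where $(w^m-1)/m$ means $\log w$ if $m=0$. With the form \eqref{FI}, the cases $d=3$ ($m=-1$) and $d=4$ ($m=0$) need no separate treatment.

\section{Statement of the results}\label{s.stat}

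The following statement contains Theorem 3.1 of \cite{BGV}.

\begin{thm}[Decay of the entropy]\label{main}
Let $d\ge3$, $m=m_*$, and let $v$ be the solution of \eqref{fp} with a datum satisfying {\rm(H1)--(H2)}. There is $C=C(d,D_0,D_1)$ such that, for all $s\ge0$,
\begin{equation}\label{main1}
\cF(s)\le C\,M(1+M)\,(1+s)^{-1/2},
\end{equation}
and, for all $\vartheta\in[0,d/2]$,
\begin{equation}\label{main2}
\big\||y|^\vartheta(v(s)-V)\big\|_2\le C\sqrt{M(1+M)}\,(1+s)^{-1/4}.
\end{equation}
\end{thm}

Interior parabolic estimates turn this into convergence in stronger norms.

\begin{cor}[Uniform convergence and relative error]\label{cor}
Under the same assumptions, fix $s_0>0$. The following bounds hold for $s\ge s_0$.

\noindent{\rm(i)} $|v(s,y)-V(y)|\le Ks^{-1/2}(1+|y|)^{-d}$. In particular, $\|v(s)-V\|_q\le Ks^{-1/2}$ for $q\in(1,\infty]$, and $\|w(s)-1\|_q\le Ks^{-1/2}$ for $q\in(d/2,\infty]$.

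\noindent{\rm(ii)} $\|v(s)-V\|_{C^j(\RR^d)}+\|w(s)-1\|_{C^j(\RR^d)}\le Ks^{-1/2}$ for every $j\in\mathbb N$.

\noindent{\rm(iii)} $\|w(s)-1\|_{d/2}\le Ks^{-1/2+1/d}$.
\end{cor}

Let $U$ be the solution of \eqref{fde} that corresponds to $V$ under \eqref{resc}. In the original variables, (i) gives
\[
\|u(t)-U(t)\|_q\le K\,(T-t)^{d\beta(1-1/q)}\Big(\log\frac T{T-t}\Big)^{-1/2}
\]
for $q\in(1,\infty]$ and $t$ close to $T$. The exponents in \eqref{main1} and in (iii) cannot be improved.

\begin{prop}[Optimality]\label{opt}
If in addition $\int(v_0-V)\dy\ne0$, there is $k>0$ such that
\[
\cF(s)\ge k\,s^{-1/2}\qquad\mbox{and}\qquad\|w(s)-1\|_{d/2}\ge k\,s^{-1/2+1/d}\qquad\mbox{for all }s\ge1.
\]
\end{prop}

\noindent{\bf Remark.} The upper bounds above imply Corollaries 3.2--3.4 of \cite{BGV}, with one exception. The endpoint estimate $\|w(s)-1\|_{d/2}=O(s^{-1/d})$ stated there follows from (iii) only when $d\ge4$. For $d=3$, Proposition \ref{opt} shows that $s^{-1/3}$ has to be replaced by $s^{-1/6}$.

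\section{The functional inequality}\label{s.nash}

For $f\in C^1(\RR^d)$ let
\[
F[f]=\int f^2\rd\mu,\qquad I[f]=\int|\nabla f|^2\,V\dy .
\]
Put $\rho(r)=(D_*+r^2)^{1/2}$ and $\sigma(r)=(r/\rho(r))^{d-1}$. The function $\sigma$ increases from $0$ to $1$, and in polar coordinates $y=r\xi$ we have
\[
\rd\mu=\frac\sigma\rho\rd r\rd\xi,\qquad V\dy=\sigma\rho\rd r\rd\xi .
\]

\begin{lem}[Nash inequality]\label{l.nash}
If $f\in C^1(\RR^d)$ and $F=F[f]$, $I=I[f]$ and $\|f\|_{1,\mu}$ are finite, then
\begin{equation}\label{nash}
F^3\le C\,\big(F^2+\|f\|_{1,\mu}^4\big)\,I .
\end{equation}
\end{lem}

\begin{proof}
Since $F<\infty$ and $\sigma/\rho\sim1/r$ is not integrable at infinity, $\int_\Sp f(R\xi)^2\rd\xi$ tends to zero along a sequence $R\to\infty$. Integrate the radial derivative of $f^2$ from $r$ to $R$ and pass to the limit. As $\sigma$ is increasing, the Cauchy--Schwarz inequality gives
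\begin{equation}\label{trace}
\sigma(r)\int_\Sp f(r\xi)^2\rd\xi\le2\int_r^\infty\!\!\int_\Sp|f(t\xi)|\,|\nabla f(t\xi)|\,\sigma(t)\rd\xi\rd t\le2(FI)^{1/2}\qquad\mbox{for all }r>0.
\end{equation}

Let $h(r)$ be the mean of $f$ on the sphere of radius $r$. The Poincar\'e inequality on $\Sp$ says that
\[
\int_\Sp|f(r\xi)-h(r)|^2\rd\xi\le\frac{r^2}{d-1}\int_\Sp|\nabla f(r\xi)|^2\rd\xi ,
\]
and since $r\le\rho$ it follows that $\int(f-h)^2\rd\mu\le I$. Moreover, $\sigma h^2\le C(FI)^{1/2}$ by \eqref{trace}. For $r<1$ we integrate this bound against ${\rm d}r/\rho$. For $r\ge1$ it gives $|h|\le C(FI)^{1/4}$, which we combine with $\int|h|\rd\mu\le\|f\|_{1,\mu}$. Thus
\[
F=\int(f-h)^2\rd\mu+\int_{|y|<1}h^2\rd\mu+\int_{|y|\ge1}h^2\rd\mu
\le I+C(FI)^{1/2}+C(FI)^{1/4}\|f\|_{1,\mu}.
\]
One of the three terms on the right is at least $F/3$. If it is the first or the second, then $F\le CI$. If it is the third, then $F^3\le C\|f\|_{1,\mu}^4I$.
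\end{proof}

\section{The entropy method in the pressure variable}\label{s.entr}

\subsection{Comparing the nonlinear quantities with norms of the pressure}

Let $B=(D_0-D_1)/(1-m)$.

\begin{lem}\label{l.comp}
At every time $s>0$ we have $|\Omega|\le B$ and $|v-V|\asymp|\Omega|V^{2-m}$ in $\RR^d$, and
\begin{equation}\label{comp}
\|v-V\|_1\asymp\|\Omega\|_{1,\mu},\qquad\cF\asymp F[\Omega],\qquad\cI\asymp I[\Omega].
\end{equation}
The assertions not involving $\cI$ also hold at $s=0$.
\end{lem}

\begin{proof}
Fix $y$ and let $z\in[V_{D_0}(y),V_{D_1}(y)]$, an interval which contains both $V$ and $v$. Then $z^{m-1}-|y|^2\in[D_1,D_0]$, so $|P(z,y)|\le B$. Also $z\asymp V$, because $V_{D_1}/V_{D_0}\le(D_0/D_1)^{(d-2)/2}$. Since $P(V,y)=0$ and $\partial_zP=z^{m-2}\asymp V^{m-2}$, the number $P(z,y)$ has the sign of $z-V$, and $|P(z,y)|\asymp|z-V|V^{m-2}$. Therefore
\[
|v-V|\asymp|\Omega|V^{2-m},\qquad\int_V^vP(z,y)\rd z\asymp(v-V)^2V^{m-2}\asymp\Omega^2V^{2-m},\qquad|\nabla\Omega|^2v\asymp|\nabla\Omega|^2V .
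\]
Integration in $y$ gives \eqref{comp}.
\end{proof}

\subsection{Evolution of the entropy and of the $L^1$ distance}

We need the dissipation of the entropy and the $L^1$ contraction. Both are standard \cite{BBDGV}. For completeness we prove them, in the form required, by a single computation.

\begin{lem}\label{l.diss}
For $0\le s_1<s_2$,
\begin{equation}\label{diss}
\cF(s_2)+\frac12\int_{s_1}^{s_2}\cI(s)\rd s\le\cF(s_1)\qquad\mbox{and}\qquad\|v(s_2)-V\|_1\le M .
\end{equation}
\end{lem}

\begin{proof}
Let $\theta\in C^1(\RR)$ satisfy $\theta(0)=0$ and $\theta^2\le c_\theta\,\theta'$ on $[-B,B]$ for some $c_\theta>0$. Put
\[
e_\theta(s,y)=\int_{V(y)}^{v(s,y)}\theta(P(z,y))\rd z\ge0 .
\]
By \eqref{fp2}, $\partial_se_\theta=\theta(\Omega)\,\nabla\cdot(v\nabla\Omega)$. The cutoffs $\zeta_L(y)=(1-L^{-1}\log_+|y|)_+$ are Lipschitz, have compact support, and increase to $1$ as $L\to\infty$. Since $v\le|y|^{2-d}$,
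\begin{equation}\label{cut}
\int|\nabla\zeta_L|^2\,v\dy\le\frac1{L^2}\int_{1<|y|<e^L}\frac{{\rm d}y}{|y|^d}=\frac{|\Sp|}L .
\end{equation}
An integration by parts and Young's inequality give, for $s>0$,
\[
\begin{split}
\frac{{\rm d}}{{\rm d}s}\int e_\theta\,\zeta_L^2\dy
&=-\int\theta'(\Omega)|\nabla\Omega|^2\zeta_L^2\,v\dy-2\int\theta(\Omega)\,\zeta_L\,\nabla\Omega\cdot\nabla\zeta_L\,v\dy\\
&\le-\frac12\int\theta'(\Omega)|\nabla\Omega|^2\zeta_L^2\,v\dy+\frac{2c_\theta|\Sp|}L .
\end{split}
\]
We integrate over $(s_1,s_2)$; the value $s_1=0$ is allowed because $v(s)\to v_0$ in $L^1_{\rm loc}$. Letting $L\to\infty$, we obtain by monotone convergence
\begin{equation}\label{gen}
\int e_\theta(s_2)\dy+\frac12\int_{s_1}^{s_2}\!\!\int\theta'(\Omega)|\nabla\Omega|^2\,v\dy\rd s\le\int e_\theta(s_1)\dy .
\end{equation}
The choice $\theta(p)=p$ is the first inequality in \eqref{diss}. For the second take $s_1=0$ and $\theta(p)=\tanh(np)$, and note that $e_\theta$ increases to $|v-V|$ as $n\to\infty$.
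\end{proof}

\section{Proof of the main theorem}\label{s.proof}

By Lemmas \ref{l.comp} and \ref{l.diss}, at all times
\begin{equation}\label{apriori}
\|\Omega\|_{1,\mu}\le CM,\qquad\cF\asymp F[\Omega]\le B\,\|\Omega\|_{1,\mu}\le CM .
\end{equation}
We may therefore assume $M>0$. Apply \eqref{nash} to $f=\Omega(s)$. In view of \eqref{comp} and \eqref{apriori}, we get
\begin{equation}\label{eep}
\cF(s)^3\le\Lambda\,\cI(s)\qquad\mbox{for all }s>0,\qquad\Lambda=C\,(M^2+M^4),
\end{equation}
the case $\cI(s)=\infty$ being trivial.

By \eqref{diss}, $\cF$ is nonincreasing and $\cF'\le-\cI/2$ almost everywhere. Suppose $\cF(s)>0$. Then $\cF^{-2}$ is nondecreasing on $[0,s]$, and its derivative is at least $\cI/\cF^3\ge1/\Lambda$ almost everywhere. The increment of a nondecreasing function is at least the integral of its derivative, so $\cF(s)^{-2}\ge s/\Lambda$. Hence $\cF(s)\le(\Lambda/s)^{1/2}$ for all $s>0$. Together with \eqref{apriori}, used for $s\le1$, this proves \eqref{main1}.

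If $0\le\vartheta\le d/2$, then $|y|^{2\vartheta}V^{2-m}\le C$. Lemma \ref{l.comp} gives
\[
\int|y|^{2\vartheta}(v-V)^2\dy\le C\int|y|^{2\vartheta}\,V^{2-m}\,\Omega^2\rd\mu\le C\,\cF ,
\]
and \eqref{main2} follows. This completes the proof of Theorem \ref{main}.\qed

\section{Proofs of the complementary results}\label{s.compl}

\noindent{\bf Proof of Corollary \ref{cor}.} Let $N(s)=\|\Omega(s)\|_\infty\le B$. This function is nonincreasing. Indeed, for $\theta(p)={\rm sign}(p)\,(|p|-N(s_1))_+^2$ the right-hand side of \eqref{gen} vanishes, so $e_\theta(s_2)=0$, which means that $|\Omega(s_2)|\le N(s_1)$.

\smallskip
\noindent$\bullet$ {\sc Local estimates.} For $R\ge1$ the function $v_R(s,y)=R^{d-2}v(s,Ry)$ solves \eqref{fp}, and $\Omega_R(s,y)=\Omega(s,Ry)$ solves the linear equation
\begin{equation}\label{lin}
\partial_s\Omega_R=v_R^{m-1}\Delta\Omega_R+v_R^{m-2}\,\nabla v_R\cdot\nabla\Omega_R .
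\end{equation}
Let $G_1\Subset G_2\Subset G_3$ be either the annuli $G_i=\{1/i<|y|<i+1\}$, with any $R\ge1$, or the balls $G_i=\{|y|<i+1\}$, with $R=1$. The sets $RG_1$ cover $\RR^d$. By \eqref{trap}, $v_R$ lies on $G_3$ between two positive constants independent of $R$. Fix $\delta>0$. By (R1) in the Appendix, the coefficients of \eqref{lin} and all their derivatives are bounded on $[\delta,\infty)\times G_2$, uniformly in $R$. So (R2) applies to $\Omega_R$ on $G_1\Subset G_2$.

The integral $\int_{G_2}\Omega_R^2\dy$ is at most $CN^2$. By \eqref{trace} and \eqref{comp} it is also at most $C(\cF\cI)^{1/2}$; here we use $\sigma(Rr)\ge\sigma(1/2)$ for the annuli and $r^{d-1}\le C\sigma(r)$ for the ball. We conclude that, for $j\ge0$ and $s\ge2\delta$,
\begin{equation}\label{loc}
\|\nabla^j\Omega(s)\|_\infty^2\le K_{j,\delta}\int_{s-\delta}^s\min\big\{N^2,(\cF\cI)^{1/2}\big\}\rd\tau .
\end{equation}

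\noindent$\bullet$ {\sc Decay of the pressure.} Take $j=0$ and $\delta=1$, and integrate \eqref{loc} over $(s/2,s)$, where $s\ge4$. The monotonicity of $N$ and $\cF$, together with \eqref{diss} and \eqref{main1}, gives
\[
\frac s2\,N(s)^2\le K\int_{s/4}^s(\cF\cI)^{1/2}\rd\tau\le K\big(s\,\cF(s/4)\big)^{1/2}\Big(\int_{s/4}^s\cI\rd\tau\Big)^{1/2}\le Ks^{1/2}\cF(s/4)\le K .
\]
As $N\le B$, we get $N(s)\le Ks^{-1/2}$ for all $s>0$. Now \eqref{loc} with $\delta=s_0/2$ yields $\|\Omega(s)\|_{C^j}\le Ks^{-1/2}$ for $s\ge s_0$.

\smallskip
\noindent$\bullet$ {\sc Return to $v$ and $w$.} Part (i) follows from $|v-V|\asymp|\Omega|V^{2-m}$. For (ii), write
\[
w=\big(1-(1-m)\,\Omega\,V^{1-m}\big)^{-1/(1-m)},\qquad v-V=(w-1)V ,
\]
and use the chain rule, noting that $w\asymp1$ and that $V$ and $V^{1-m}$ have bounded derivatives of all orders. Finally, $V^{(1-m)d/2}=V^{2-m}$, so that
\begin{equation}\label{end}
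\|w-1\|_{d/2}\asymp\|\Omega\|_{d/2,\mu}\le N^{1-2/d}\,\|\Omega\|_{1,\mu}^{2/d}.
\end{equation}
With \eqref{apriori} this proves (iii).\qed

\medskip
\noindent{\bf Proof of Proposition \ref{opt}.} By \eqref{diss} and \eqref{main1}, $\int_{\tau/2}^\tau\cI\le K\tau^{-1/2}$, and hence $\int_{\tau/2}^\tau\cI^{1/2}\le K\tau^{1/4}$, for every $\tau>0$. Summing over $\tau=2^{-i}s$, $i\ge0$, gives $\int_0^s\cI^{1/2}\le Ks^{1/4}$. We test \eqref{fp2} with $\zeta_L$ and use \eqref{cut}:
\[
\Big|\int(v(s)-v_0)\,\zeta_L\dy\Big|\le\int_0^s\!\!\int|\nabla\Omega|\,|\nabla\zeta_L|\,v\dy\rd\tau\le KL^{-1/2}s^{1/4}.
\]
Let $M_*=\big|\int(v_0-V)\dy\big|>0$ and $L=A\sqrt s$. If $A\ge1$ is large enough, then for all $s\ge1$ the right-hand side above is at most $M_*/4$, and $\big|\int(v_0-V)\zeta_L\dy\big|\ge3M_*/4$. Since $\mu(\{|y|<e^L\})\le CL$, Lemma \ref{l.comp} and H\"older's inequality give, for $q\ge1$,
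\[
\frac{M_*}2\le\int|v(s)-V|\,\zeta_L\dy\le C\,\|\Omega(s)\|_{q,\mu}\,(A\sqrt s)^{1-1/q}.
\]
Taking $q=2$ and $q=d/2$, and recalling \eqref{comp} and \eqref{end}, we obtain the two lower bounds.\qed

\section*{Appendix. Interior estimates}

The proof of Corollary \ref{cor}, and no other proof in the paper, uses the following classical estimates for uniformly parabolic equations \cite[Chapters III--V]{LSU}. Let $G'\Subset G$ be bounded open subsets of $\RR^d$, let $\delta>0$, and let $Q=(s-\delta,s]\times G$.

\smallskip
\noindent(R1) Let $v$ be a smooth solution of \eqref{fp} in $Q$ with $0<c_1\le v\le c_2$. Then each space-time derivative of $v$ is bounded on $\{s\}\times G'$ by a constant depending only on its order and on $d,c_1,c_2,\delta,G,G'$.

\smallskip
\noindent(R2) Let $f$ be a smooth solution of $\partial_sf=a\Delta f+b\cdot\nabla f$ in $Q$, where $a\ge a_0>0$ and where $a$, $b$ and all their derivatives are bounded. Then, for each $j\ge0$,
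\[
\sup_{G'}|\nabla^jf(s)|^2\le K\iint_Qf^2\dy\rd\tau ,
\]
where $K$ depends only on $d,j,a_0,\delta,G,G'$ and the bounds on the coefficients and their derivatives.

\section{Concluding remarks}\label{s.concl}

\noindent{\bf\ref{s.concl}.1.} The comparisons \eqref{comp} lose multiplicative constants. This does not affect the exponent of a power law. For $m\ne m_*$ such constants would enter the exponential rate, whose sharp value is determined by the linearized problem \cite{BDGV}.

\medskip
\noindent{\bf\ref{s.concl}.2.} The geometry found in \cite{BGV} explains the proof of Lemma \ref{l.nash}. On the cigar, ${\rm d}r/\rho$ is arc length along a meridian and $|\Sp|\,\sigma(r)$ is the area of a cross-section. The fact that this area increases to a finite limit takes the place of the curvature bound.

\medskip
\noindent{\bf\ref{s.concl}.3.} We have not addressed the question, raised in \cite{BGV}, of the next term in the expansion of $v(s)$. Nor have we studied the rates for perturbations of zero mass, to which Proposition \ref{opt} does not apply.

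\end{document}
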